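\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\B{\mathcal B}
\def\RR{\mathcal R^{Ric}}
\def\RS{\mathcal R^{scal}}
\def\pt{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\capp}{Cap}

\begin{document}
\title[Isotopies with positive $Ric_f$]{Isotopies of metrics with positive Bakry-\'{E}mery Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C20, 58D17}
\keywords{Bakry-\'{E}mery Ricci curvature, space of metrics, isotopy, Gromoll filtration, plumbing}

\begin{abstract}
The Dirac operator detects many path components and homotopy classes in the space of metrics of positive Ricci curvature. We show that these obstructions are lost when a density is allowed. First, on every closed Ricci positive spin manifold of dimension at least seven, the classes of Hitchin and Crowley-Schick-Steimle become trivial among weighted metrics with positive Bakry-\'{E}mery Ricci curvature. Second, on $S^{4k-1}$ with $k\geq2$, $k\neq3$, we construct Ricci positive metrics in infinitely many components of the moduli space of positive scalar curvature metrics, all of which can be joined to the round metric through positive Bakry-\'{E}mery Ricci curvature.
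\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $n$-manifold. A \emph{weighted metric} on $M$ is a pair $(g,f)$ consisting of a Riemannian metric and a smooth function. Its Bakry-\'{E}mery Ricci curvature \cite{BE} is
\begin{align*}
Ric_f=Ric+\nabla^2f.
\end{align*}
We write $\B(M)$ for the space of weighted metrics with $Ric_f>0$, and $\RR(M)\subset\RS(M)$ for the spaces of metrics with positive Ricci curvature and positive scalar curvature. All spaces carry the $C^\infty$ topology, and paths in them are called isotopies. There is an inclusion
\begin{align*}
\iota:\RR(M)\to\B(M),\qquad \iota(g)=(g,0).
\end{align*}

The conditions $Ric>0$ and $Ric_f>0$ have many consequences in common, such as the finiteness of $\pi_1(M)$ and the Frankel property (see \cite{Lott,WW}). Wei and Wylie \cite{WW} asked whether the same manifolds satisfy them. Reiser and Tripaldi \cite{RT} developed gluing and surgery for $Ric_f>0$, and W.-Q. Li \cite{Li} recently gave a negative answer by constructing such weighted metrics on homotopy spheres.

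These results concern existence. We study the corresponding problem of uniqueness, which to our knowledge has remained open:
\begin{quote}
\emph{If two Ricci positive metrics are isotopic in $\B(M)$, must they be isotopic in $\RR(M)$, or at least in $\RS(M)$? Is $\iota$ injective on higher homotopy groups?}
\end{quote}
We answer both questions in the negative. We do this for the two classical sources of topology in $\RR(M)$, namely diffeomorphisms of a disc and boundaries of plumbings.

Let $\Diff_\pt(D^n)$ be the group of diffeomorphisms of $D^n=[0,1]^n$ which are the identity near the boundary. An embedding $D^n\subset M$ and a metric $g\in\RR(M)$ define the orbit map
\begin{align*}
o_g:\Diff_\pt(D^n)\to\RR(M),\qquad o_g(\Phi)=\Phi^*g.
\end{align*}
A loop of diffeomorphisms of $D^{n-1}$ can be regarded as one diffeomorphism of $D^n$ which preserves the first coordinate. This defines the Gromoll homomorphism $\lambda:\pi_{j+1}\Diff_\pt(D^{n-1})\to\pi_j\Diff_\pt(D^n)$.

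\begin{thm}\label{thm-1}
Let $M$ be a closed connected manifold of dimension $n\geq5$ and let $g\in\RR(M)$. For every $j\geq0$, the composition
\begin{align*}
\pi_{j+1}\Diff_\pt(D^{n-1})\xrightarrow{\ \lambda\ }\pi_j\Diff_\pt(D^n)\xrightarrow{\ (\iota\circ o_g)_*\ }\pi_j(\B(M),\iota(g))
\end{align*}
is trivial.
\end{thm}

By Cerf's theorem \cite{Cerf}, $\lambda$ is onto when $j=0$ and $n\geq6$. For spin $M$, Hitchin \cite{Hit} proved that $o_g$ maps every class with nonzero $\alpha$-invariant to a nontrivial class of $\RS(M)$. Crowley, Schick and Steimle \cite[Theorem 1.1]{CSS} proved that $\pi_j\Diff_\pt(D^n)$ contains such a class whenever $n\geq6$ and $n+j\equiv0,1\pmod 8$, and that it can be taken to come from $\Diff_\pt(D^6)$ by iterating $\lambda$. Theorem \ref{thm-1} therefore gives the following.

\begin{corr}\label{cor-2}
Let $(M^n,g)$ be a closed connected manifold with $Ric>0$.
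\begin{enumerate}
\item If $n\geq6$, then $(\Phi^*g,0)$ is isotopic to $(g,0)$ in $\B(M)$ for every diffeomorphism $\Phi$ supported in the interior of a disc.
\item If $M$ is spin, $n\geq7$, $j\geq0$ and $n+j\equiv0,1\pmod 8$, then some element of $\pi_j(\RR(M),g)$ is nontrivial in $\RS(M)$ and trivial in $\B(M)$.
\end{enumerate}
\end{corr}

The metrics in Corollary \ref{cor-2} are all isometric to $g$. Using index invariants of Kreck-Stolz \cite{KS}, Wraith \cite{Wr} showed that $\RR(S^{4k-1})$ has infinitely many components even modulo diffeomorphisms, for all $k\geq2$. Our second theorem shows that infinitely many such components merge into one when a density is allowed.

\begin{thm}\label{thm-3}
Let $k\geq2$, $k\neq3$, and let $g_0$ be the round metric on $S^{4k-1}$. There are metrics $g_1,g_2,\dots\in\RR(S^{4k-1})$ such that
\begin{enumerate}
\item for $i\neq j$ and every diffeomorphism $\Psi$, the metrics $\Psi^*g_i$ and $g_j$ are not isotopic in $\RS(S^{4k-1})$;
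\item every $(g_j,0)$ is isotopic to $(g_0,0)$ in $\B(S^{4k-1})$.
\end{enumerate}
\end{thm}

Metrics satisfying (1) alone are provided by \cite{Wr}. The new point is that (2) can hold at the same time. Our construction of plumbings does not work for $k=3$, and we do not know whether $\B(S^n)$ is connected. By compactness, each of our homotopies also has positive $m$-Bakry-\'{E}mery curvature $Ric_f-\frac1{m-n}df\otimes df$ for all sufficiently large $m$, depending on the homotopy.

Both theorems rest on one observation. On a region which expands fast enough in a direction $t$, a convex function of $t$ has positive definite Hessian, however the level sets are twisted. A large multiple of this function dominates the Ricci tensor, so the metric can be changed freely there. The price is a weight with very large slope, and we show that a long convex cap absorbs any given slope. A related cylinder, whose level metrics are required to have $Ric>0$, appears in \cite{RT}. Here it is essential that the level metrics need not have positive scalar curvature.

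Section 2 contains this construction for families. In section 3 we open a cylindrical neck by a conformal change and prove Theorem \ref{thm-1}. In sections 4 and 5 we prove parts (2) and (1) of Theorem \ref{thm-3}.

\section{Weighted metrics with a cylindrical end}

We denote the unit round metric on $S^m$ by $\sigma_m$. For a metric $dt^2+g_t$ on $I\times Y$, let $A=\frac12g_t^{-1}\pt_tg_t$ and $H=\operatorname{tr}A$. Identifying symmetric forms with endomorphisms, we have
\begin{equation}\label{ric}
\begin{gathered}
Ric(\pt_t,\pt_t)=-\pt_tH-|A|^2,\qquad Ric(\pt_t,\cdot)|_{TY}=\operatorname{div}A-dH,\\
Ric|_{TY}=Ric(g_t)-\pt_tA-HA,
\end{gathered}
\end{equation}
and for a function $h=h(t)$,
\begin{align}\label{hess}
\nabla^2h=h''dt^2+h'A.
\end{align}
We will often use that $\B(M)$ is open, and that for fixed $g$ the set of $f$ with $Ric_f>0$ is convex. The first lemma is the deformation of Aubin and Ehrlich \cite{Au,Eh}, stated for families.

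\begin{lem}\label{lem-pert}
Let $g_s$ be a compact family of metrics with $Ric\geq0$ on a closed connected manifold, all with $Ric>0$ on a fixed nonempty open set $O$. Then there is a function $w$ such that all the metrics $e^{2\varepsilon w}g_s$ have $Ric>0$ for every small $\varepsilon>0$.
\end{lem}
\begin{proof}
Take a function $\psi$ whose critical points lie in the interior of a compact set $O'\subset O$, and let $w=-e^{\Lambda\psi}$. Then $Ric(e^{2\varepsilon w}g_s)=Ric(g_s)+\varepsilon Q+O(\varepsilon^2)$, where
\begin{align*}
Q&=-(n-2)\nabla^2w-(\Delta w)g_s\\
&=\Lambda^2e^{\Lambda\psi}\left((n-2)d\psi^2+|d\psi|^2g_s+O(\Lambda^{-1})\right).
\end{align*}
For large $\Lambda$, $Q$ is uniformly positive outside $O'$. On $O'$, $Ric(g_s)$ is uniformly positive.
\end{proof}

In the rest of this section $X$ is a manifold which is the union of a compact set $X_0$ and an end $(0,\infty)\times Y$. Here $Y=S^m\times Z$, $m\geq2$, and $Z$ is a closed manifold, possibly a point. The first coordinate on the end is $t$, and each set $X_0\cup\{t\leq T\}$ is compact. We say that $(g,f)$ is \emph{cylindrical for $t\geq T$} if on that set
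\begin{align}\label{cyl}
g=dt^2+\rho^2\sigma_m+g_Z,\qquad f=F(t),
\end{align}
where $\rho>0$ is constant and $F'$ is bounded.

Fix a smooth concave function $q:[0,1]\to[0,1]$ with $q=1$ near $0$ and $q(1)=0$. Then
\begin{align*}
C=\{(x,z)\in\R^{m+1}\times[0,1]:|x|^2=q(z)\}
\end{align*}
is a smooth disc. Let $\hat X$ be the closed manifold obtained from $X$ by replacing $\{t\geq T\}$ with $C\times Z$. Fix a smooth $\chi:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near the closure of $\{q<1\}$. For $\ell\geq1$, embed $C$ in $\R^{m+2}$ by
\begin{align*}
(x,z)\mapsto(\rho x,t),\qquad t=T+\int_0^z(1+(\ell-1)\chi).
\end{align*}
The image is a convex hypersurface of revolution. We give $C\times Z$ the product of the induced metric with $g_Z$, and the weight $F(t)$. This defines a smooth weighted metric $\capp_\ell(g,f)$ on $\hat X$, which depends continuously on $(g,f)$.

\begin{lem}\label{lem-cap}
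If $(g,f)$ satisfies \eqref{cyl}, $Ric_f>0$, and
\begin{align*}
\rho^2|q'(1)|\sup|F'|<2(m-1)\ell,
\end{align*}
then $\capp_\ell(g,f)\in\B(\hat X)$.
\end{lem}
\begin{proof}
The assumption $Ric_f>0$ gives $F''>0$, and $Ric(g_Z)>0$ if $\dim Z>0$. So we only need to consider the factor $C$.

Let $\nu_t\geq0$ be the $t$-component of its outer unit normal. Let $\kappa_1>0$ and $\kappa_2\geq0$ be the principal curvatures along the parallels and the meridians. The hypersurface is given by $|x|^2=Q(t)$ with $|Q'|\leq\rho^2|q'(1)|/\ell$, and $\nu_t/\kappa_1=|Q'|/2$. Hence $F'\nu_t<(m-1)\kappa_1$.

The Hessian of $t$ on $C$ is $-\nu_t$ times the second fundamental form. By the Gauss equation, the eigenvalues of $Ric+\nabla^2F(t)$ are
\begin{align*}
\kappa_1\left((m-1)\kappa_1+\kappa_2-F'\nu_t\right)\quad\text{and}\quad\kappa_2(m\kappa_1-F'\nu_t)+F''|\nabla t|^2.
\end{align*}
The first is positive. So is the second, since $\nabla t$ vanishes only at the tip, where $\kappa_2=\kappa_1$.
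\end{proof}

Now fix $T>1$ and two smooth functions $f_0,h$ on $X$. We assume that $h$ is a function of $t$ for $t>0$, with $h'>0$, $h''>0$ and $h'$ bounded. We assume that $f_0$ is a convex function of $t$ for $t\geq T$, with bounded derivative.

Call a metric $g$ \emph{adapted} if $|\nabla t|=1$ for $t>0$, and $g$ has the form \eqref{cyl} with Ricci positive level sets for $t\geq T$. Call $g$ \emph{good} at a point if, at that point, $\nabla^2h\geq0$ and $Ric_{f_0}$ is positive on the nonzero null vectors of $\nabla^2h$. An adapted metric is always good for $t\geq T$.

\begin{prop}\label{prop-flex}
Let $g_p$, $p\in B^{j+1}$, be a continuous family of adapted metrics over the closed unit ball. Suppose that
\begin{enumerate}
\item every $g_p$ is good on $X_0\cup\{t\leq1\}$;
\item for $p\in S^j$, the metric $g_p$ is good everywhere and has $Ric_{f_0+K_0h}>0$, where $K_0\geq0$ is fixed.
\end{enumerate}
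Then for large $\ell$ the map $S^j\to\B(\hat X)$, $p\mapsto\capp_\ell(g_p,f_0+K_0h)$, is null-homotopic. Here the cap is attached at $t=T+1$.
\end{prop}
\begin{proof}
Choose a smooth function $\zeta(t)$ which is $0$ for $t\leq\frac12$, is constant for $t\geq T+1$, and has $\zeta'>0$ in between. For an adapted $g$ and $\Lambda\geq0$, set
\begin{align*}
g^\Lambda=dt^2+e^{2\Lambda\zeta}(g-dt^2)
\end{align*}
for $t>0$, and $g^\Lambda=g$ on $X_0$. In the coordinates given by the flow of $\nabla t$, this replaces $g_t$ by $e^{2\Lambda\zeta}g_t$. So it replaces $A$ by $A+\Lambda\zeta'\operatorname{Id}$.

If $g$ is good at a point, then so is $g^\Lambda$. Indeed, nothing changes on $X_0\cup\{t\leq\frac12\}$. For $\frac12<t<T+1$ and $\Lambda>0$, the new Hessian of $h$ is positive definite by \eqref{hess}. For $t\geq T+1$, the new metric is again a cylinder over a Ricci positive metric.

By compactness there is $\Lambda_0$ such that all $g_p^{\Lambda_0}$ have $A>0$ on $\{1\leq t\leq T\}$. These metrics are then good everywhere. Attach to this family the collar $g_p^\Lambda$, $(p,\Lambda)\in S^j\times[0,\Lambda_0]$. We obtain a family $\tilde g_p$ over a ball, consisting of everywhere good metrics, with $\tilde g_p=g_p$ on the boundary.

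Consider the compact set of unit vectors over $X_0\cup\{t\leq T+1\}$ for all the metrics $\tilde g_p$. The function $Ric_{f_0}$ is positive on a neighborhood of the zero set of $\nabla^2h$, and $\nabla^2h$ has a positive lower bound outside that neighborhood. Hence all $\tilde g_p$ have $Ric_{f_0+Kh}>0$ on this region for some $K>K_0$. On $\{t\geq T+1\}$ this holds for every $K>0$.

For $p\in S^j$ we can increase $K_0$ to $K$ keeping the curvature positive, because $\nabla^2h\geq0$. We then fill in the sphere by $(\tilde g_p,f_0+Kh)$. All these weighted metrics are cylindrical for $t\geq T+1$, with uniform bounds on $\rho$ and $F'$. So Lemma \ref{lem-cap} applies to all of them with the same $\ell$.
\end{proof}

\section{The action of the diffeomorphisms of a disc}

In this section we prove Theorem \ref{thm-1}. We use the following case of the transformation rule for the Bakry-\'{E}mery tensor under time change (see \cite{St,CMT}).

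\begin{lem}\label{lem-conf}
Let $n\geq3$ and let $U>0$ be a smooth function satisfying
\begin{align}\label{super}
(\Delta U)\,g<(n-2)U\,Ric.
\end{align}
Then $(U^{2/(n-2)}g,\log U)$ has positive Bakry-\'{E}mery Ricci curvature. If in addition $M$ is closed and $g\in\RR(M)$, this weighted metric is isotopic to $(g,0)$ in $\B(M)$.
\end{lem}
\begin{proof}
Write $U=e^{(n-2)w}$ and $\tilde g=e^{2w}g$. Then
\begin{align*}
\widetilde{Ric}&=Ric-(n-2)(\nabla^2w-dw^2)-(\Delta w+(n-2)|dw|^2)g,\\
\tilde\nabla^2w&=\nabla^2w-2dw^2+|dw|^2g.
\end{align*}
Therefore
\begin{align*}
\widetilde{Ric}+\tilde\nabla^2\log U=Ric-\frac{\Delta U}{(n-2)U}\,g+(n-2)(|dw|^2g-dw^2)>0.
\end{align*}
The positive solutions of \eqref{super} form a convex set, which contains $1$ if $Ric>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
An isotopy of $g$ in $\RR(M)$ changes $o_g$ by a homotopy. We first use this to arrange that $g$ has constant curvature $1$ near a point $x_0$, by a standard argument. In normal coordinates let $g'=dr^2+\sin^2r\,\sigma_{n-1}$, so that $g'-g=O(r^2)$. Take a logarithmic cut-off function $\eta(r)$, equal to $1$ near $0$ and supported in $\{r<\varepsilon\}$, with $0\leq\eta\leq1$ and $r|\eta'|+r^2|\eta''|\leq\varepsilon$. For $0\leq s\leq1$ we have, on the support of $\eta$,
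\begin{align*}
Ric(g+s\eta(g'-g))=(1-s\eta)Ric_g(x_0)+s\eta\,Ric_{g'}(x_0)+O(\varepsilon),
\end{align*}
which is positive for small $\varepsilon$. So we may assume that $g=g'$ for $r\leq2r_0<\pi/2$.

\medskip\noindent\emph{Step 1: a cylindrical end.}
On the round ball, \eqref{super} reads $\Delta U<(n-1)(n-2)U$, and $G=(\sin r)^{2-n}$ satisfies $\Delta G=(n-2)G$. On $X=M\setminus\{x_0\}$ put
\begin{align*}
U_0=\eta_1+\rho^{n-2}\eta_2G.
\end{align*}
Here $\eta_2\geq0$ equals $1$ for $r\leq r_0$ and is supported in $\{r<2r_0\}$. The function $\eta_1\geq0$ equals $0$ for $r\leq\delta$ and $1$ for $r\geq2\delta$, where $2\delta<r_0$, and $|\Delta\eta_1|\leq C\delta^{-2}$.

For small $\rho$, inequality \eqref{super} holds on $\{r\geq r_0\}$. Fix such a $\rho$. On $\{r\leq r_0\}$ it holds provided that
\begin{align*}
C\delta^{-2}<(n-2)^2\rho^{n-2}(2\delta)^{2-n},
\end{align*}
and this is true for small $\delta$ because $n\geq5$. By Lemma \ref{lem-conf}, $(\tilde g,f_0)=(U_0^{2/(n-2)}g,\log U_0)$ has $Ric_{f_0}>0$.

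Let $s=-\log\tan(r/2)$, so that $g=\cosh^{-2}s\,(ds^2+\sigma_{n-1})$ on the round ball. For $r\leq\delta$ we get
\begin{align*}
\tilde g=\rho^2(ds^2+\sigma_{n-1}),\qquad f_0=(n-2)\log(\rho\cosh s).
\end{align*}
Let $s_0>0$ be the value of $s$ at $r=\delta$. We are in the situation of section 2, with $X_0=\{r\geq\delta\}$, $t=\rho(s-s_0)$, $Y=S^{n-1}$ and $T=2$. Choose $h$ as in section 2, with $h=0$ on $X_0$.

\medskip\noindent\emph{Step 2: the null-homotopy.}
By the disc theorem we can move $D^n$ into $\{1<t<2\}$ by an isotopy, so that its first coordinate is an affine function of $t$. A class in the image of $\lambda$ is then represented by a family $\Phi_p$, $p\in S^j$, of diffeomorphisms which preserve $t$ and are supported in $\{1<t<2\}$. They preserve $f_0$ and $h$. So the metrics $g_p=\Phi_p^*\tilde g$ are adapted, are good everywhere, and have $Ric_{f_0}>0$.

Extend the family over $B^{j+1}$ by interpolating the inverse metrics:
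\begin{align*}
g_{\mu p}^{-1}=\mu\,g_p^{-1}+(1-\mu)\,\tilde g^{-1},\qquad0\leq\mu\leq1.
\end{align*}
These metrics satisfy $|\nabla t|=1$ and agree with $\tilde g$ outside $\{1<t<2\}$. Apply Proposition \ref{prop-flex} with $K_0=0$, and let $(\hat g,\hat f)=\capp_\ell(\tilde g,f_0)$ for large $\ell$. It follows that $p\mapsto\Phi_p^*(\hat g,\hat f)$ is null-homotopic in $\B(\hat X)$.

\medskip\noindent\emph{Step 3: return to $g$.}
On the disc $\{t\geq0\}\subset\hat X$ we have $\hat g=d\tau^2+a(\tau)^2\sigma_{n-1}$, with $a''\leq0$ and $-1\leq a'\leq0$. Extend $s$ over the cap by $ds=d\tau/a$. Then $e^{-s}$ is the radius in a smooth conformal chart around the tip. On $M$, the function $e^{-s}=\tan(r/2)$ is the radius in a stereographic chart around $x_0$.

These charts identify $\hat X$ with $M$, by a diffeomorphism which is the identity on $X_0\cup\{t\leq3\}$. Under this identification $\hat g=U^{2/(n-2)}g$, where $U$ is smooth and positive, $U=U_0$ on $X_0$, and $U=(a\cosh s)^{n-2}$ for $s\geq s_0$.

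On radial functions $\Delta=\cosh^2s\,(\pt_s^2-(n-2)\tanh s\,\pt_s)$, and $\pt_s\log U=(n-2)(a'+\tanh s)$. Hence
\begin{align*}
\frac{\Delta U}{(n-2)U}=1+\cosh^2s\left(aa''+(n-2)a'(a'+\tanh s)\right).
\end{align*}
Since $a'(a'+\tanh s)\leq1-\tanh s$, we obtain
\begin{align*}
\frac{\Delta U}{(n-2)U}\leq1+\frac{n-2}{1+\tanh s_0}<n-1.
\end{align*}
By continuity this also holds at $x_0$. So $U$ satisfies \eqref{super} on $M$.

By Lemma \ref{lem-conf}, $(g,0)$ is isotopic to $(\hat g,\log U)$. Linear interpolation of the weights joins the latter to $(\hat g,\hat f)$. Pulling back this path by $\Phi_p$ gives a homotopy from $p\mapsto(\Phi_p^*g,0)$ to the null-homotopic map of Step 2. A freely null-homotopic map represents the trivial class, so the proof is complete.
\end{proof}

\section{Ricci positive metrics on spheres from loops of metrics}

Let $u,v\geq2$, $n=u+v+1$, $Y=S^u\times S^v$ and $\gamma_0=\sigma_u+\sigma_v$. In this section we insert a loop of metrics on $Y$ into the sphere
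\begin{align}\label{join}
S^n=(D^{u+1}\times S^v)\cup(S^u\times D^{v+1}).
\end{align}
The device of running slowly through Ricci positive cross sections along a growing neck goes back to constructions such as \cite{CN,Pe}.

For a doubly warped metric $dt^2+a(t)^2\sigma_u+b(t)^2\sigma_v$, the eigenvalues of the Ricci tensor are
\begin{equation}\label{warp}
\begin{gathered}
-u\frac{a''}a-v\frac{b''}b,\qquad-\frac{a''}a+(u-1)\frac{1-a'^2}{a^2}-v\frac{a'b'}{ab},\\
-\frac{b''}b+(v-1)\frac{1-b'^2}{b^2}-u\frac{a'b'}{ab}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop-loop}
Let $\gamma$ be a smooth loop in $\RR(Y)$, equal to $\gamma_0$ near its ends. There is a metric $\hat g=d\tau^2+\hat g_\tau$ on the sphere \eqref{join} with the following properties.
\begin{enumerate}
\item On one interval of $\tau$, the level metrics $\hat g_\tau$ run once through $\gamma$, up to scaling. Elsewhere $\hat g$ is doubly warped.
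\item $\hat g$ has positive scalar curvature and is a $C^\infty$ limit of metrics in $\RR(S^n)$.
\item For every $g\in\RR(S^n)$ sufficiently close to $\hat g$, the weighted metric $(g,0)$ is isotopic in $\B(S^n)$ to a metric of constant curvature with zero weight.
\end{enumerate}
\end{prop}
\begin{proof}
We work on $X=\R^{u+1}\times S^v$, with $t=|x|$ for $x\in\R^{u+1}$, and $X_0=\{0\}\times S^v$. We will cap off the factor $S^v$. Thus $m=v$, $Z=S^u$, and $\hat X$ is the sphere \eqref{join}.

\medskip\noindent\emph{Step 1: a growing neck.}
For $0\leq\theta\leq\theta_0=1/(2n)$, let $G_\theta$ be the doubly warped metric on $X$ with
\begin{align*}
a=t(1+t^2)^{(\theta-1)/2},\qquad b=(1+t^2)^{\theta/2}.
\end{align*}
We have $0<a'\leq1$, $0\leq b'\leq\theta$, and
\begin{gather*}
-\frac{a''}a=\frac{(1-\theta)(3+\theta t^2)}{(1+t^2)^2},\qquad\frac{b''}b=\frac{\theta(1-(1-\theta)t^2)}{(1+t^2)^2},\\
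\frac{a'b'}{ab}=\frac{\theta(1+\theta t^2)}{(1+t^2)^2}.
\end{gather*}
Since $v\theta<1-\theta$, the first two expressions in \eqref{warp} are positive. The third is at least $(1-\theta^2-(u+1)\theta)/(1+t^2)>0$. So $G_\theta$ has $Ric>0$ and $A\geq0$.

\medskip\noindent\emph{Step 2: inserting the loop.}
Let $\theta=\theta_0$ and write $G_\theta=dt^2+t^{2\theta}\bar\gamma_t$. Then $\bar\gamma_t-\gamma_0$, $t\pt_t\bar\gamma_t$ and $t^2\pt_t^2\bar\gamma_t$ are $O(t^{-2})$ as $t\to\infty$.

Given $\varepsilon>0$, take a large $t_1>2$ and modify $\bar\gamma_t$ for $t\geq t_1$ as follows. On $[t_1,2t_1]$, change it to $\gamma_0$ through products of round metrics. Then let it run through the loop $\gamma$ as a slowly varying function of $\log t$, returning to $\gamma_0$ at some time $t_2$. We can arrange that
\begin{align*}
|t\pt_t\bar\gamma_t|_{C^1}+|t^2\pt_t^2\bar\gamma_t|_{C^0}\leq\varepsilon\qquad\text{for }t\geq t_1,
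\end{align*}
and that these $\bar\gamma_t$ lie in a compact subset of $\RR(Y)$ independent of $\varepsilon$ and $t_1$. Then $A=t^{-1}(\theta\operatorname{Id}+O(\varepsilon))$. For unit vectors $e$ tangent to the levels, \eqref{ric} gives
\begin{gather*}
Ric(\pt_t,\pt_t)=\left((n-1)\theta(1-\theta)+O(\varepsilon)\right)t^{-2},\\
Ric(\pt_t,e)=O(\varepsilon t^{-1-\theta}),\qquad Ric(e,e)\geq ct^{-2\theta}-Ct^{-2},
\end{gather*}
with $c>0$. For small $\varepsilon$ and large $t_1$ we conclude that $Ric>0$ and $A>0$.

For $t\geq t_2$, replace $t^\theta$ by a smooth concave nondecreasing continuation $R(t)$ which is constant for $t\geq T$, for some $T>t_2$. The metric $dt^2+R^2\gamma_0$ has $Ric(\pt_t,\pt_t)\geq0$ and no mixed terms. Since $R'\leq\theta$, it also has $Ric(e,e)\geq(1-(n-2)\theta^2)/R^2>0$. Denote the resulting metric on $X$ by $g^1$.

We compare it with $g^0=dt^2+a^2\sigma_u+\sigma_v$. Here $a=t(1+t^2)^{-1/2}$ for $t\leq2$, and $a$ is concave, nondecreasing, and constant for $t\geq T$. Both $g^0$ and $g^1$ have $Ric\geq0$ and $A\geq0$. For both, $Ric$ is positive on vectors tangent to the levels, and positive definite for $t\leq2$.

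\medskip\noindent\emph{Step 3: the weighted isotopy.}
Let $f_0=0$ and $h=\sqrt{1+t^2}$. By \eqref{hess}, $g^0$ and $g^1$ are good everywhere. They have $Ric_h>0$, since $Ric$ and $\nabla^2h$ are nonnegative and have no common nonzero null vector.

Take a cut-off function $0\leq\eta(t)\leq1$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. For $0\leq s\leq1$ set
\begin{align*}
g^s=\eta\,G_{s\theta_0}+(1-\eta)\left((1-s)g^0+sg^1\right).
\end{align*}
This is a path of adapted metrics from $g^0$ to $g^1$, and they are good for $t\leq1$ by Step 1. Apply Proposition \ref{prop-flex} with $j=0$ and $K_0=1$. For large $\ell$, the weighted metrics $(\hat g^i,\hat h)=\capp_\ell(g^i,h)$, $i=0,1$, are isotopic in $\B(\hat X)$.

Put $\hat g=\hat g^1$. Property (1) holds by construction. As the caps are convex, both $\hat g^i$ have $Ric\geq0$ and $\scal>0$, and Lemma \ref{lem-pert} gives (2).

If $g\in\RR(\hat X)$ is close to $\hat g^i$, then $(g,\hat h)$ is isotopic to $(\hat g^i,\hat h)$ by openness, and to $(g,0)$ by convexity in the weight. To prove (3), it therefore suffices to find metrics arbitrarily close to $\hat g^0$ which are isotopic in $\RR(\hat X)$ to a round one.

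Write $\hat g^0=d\tau^2+a^2\sigma_u+b^2\sigma_v$ on $[0,L]$, with $a$ concave and nondecreasing, and $b$ concave and nonincreasing. Interpolate $(a,b)$ linearly with the warping functions
\begin{align*}
\left(\frac{2L}\pi\sin\frac{\pi\tau}{2L},\ \frac{2L}\pi\cos\frac{\pi\tau}{2L}\right)
\end{align*}
of a round metric. This preserves concavity, monotonicity and the smoothness conditions at both ends. By \eqref{warp}, all these metrics have $Ric\geq0$, and $Ric>0$ for $0<\tau<1$. Lemma \ref{lem-pert} perturbs the path into $\RR(\hat X)$, and its end point stays close to the round metric. This proves (3).
\end{proof}

\section{Components of the space of positive scalar curvature metrics}

To finish the proof of Theorem \ref{thm-3}, we choose loops for which the metrics of Proposition \ref{prop-loop} can be distinguished in $\RS(S^n)$. They come from the commutators in Milnor's construction of homotopy spheres \cite{Mi}; related commuting families are used in \cite{FR}. The index argument follows Gromov-Lawson and Carr \cite{GL,Carr}.

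We first reduce isotopies of positive scalar curvature to homotopies of level metrics. Let $\Sigma$ be a closed manifold with a function $\tau:\Sigma\to[0,L]$. Suppose that $\tau^{-1}(0)$ and $\tau^{-1}(L)$ are submanifolds of codimension at least three, called the \emph{cores}, and that $\tau$ is a smooth submersion elsewhere. A metric on $\Sigma$ is a \emph{tube metric} if
\begin{itemize}
\item near the two cores, $\tau$ and $L-\tau$ are the distances to them;
\item $|\nabla\tau|$ is constant on each regular level;
\item the metric $g_\tau$ induced on each regular level has positive scalar curvature.
\end{itemize}
Two tube metrics are \emph{equivalent} if they are related by paths of tube metrics, level preserving isometries, and reparametrizations of $\tau$ away from the cores. In a path, the first condition is required on fixed neighborhoods of the cores.

Two tube metrics which agree near the cores and have the same level metrics are equivalent. To see this, interpolate $|\nabla\tau|$ and the vector field $\nabla\tau/|\nabla\tau|^2$ linearly.

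\begin{lem}\label{lem-tube}
Equivalent tube metrics of positive scalar curvature are isotopic through positive scalar curvature, up to a diffeomorphism.
\end{lem}
\begin{proof}
Let $g$ be a tube metric, and let a prime denote the derivative along the unit normal of the levels. The mean curvature $H$ of the levels is positive near $\tau=0$ and negative near $\tau=L$. So we can choose a function $\chi(\tau)$, positive on $(0,L)$, which equals $\tau^2$ near $0$ and $(L-\tau)^2$ near $L$, and satisfies $\chi'H\geq0$. For $C\geq0$, the metric
\begin{align*}
g_C=g+C\chi\,|\nabla\tau|^{-2}d\tau^2
\end{align*}
is smooth. From $\scal(g)=\scal(g_\tau)-2H'-H^2-|A|^2$ we get
\begin{align}\label{scal}
(1+C\chi)\scal(g_C)=\scal(g)+C\chi\scal(g_\tau)+\frac{C\chi'H}{1+C\chi}.
\end{align}
At a core of codimension $r$, the function $\chi\scal(g_\tau)$ tends to $(r-1)(r-2)>0$. So it has a positive lower bound, and $\scal(g_C)>0$ for all large $C$.

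This holds uniformly in compact families, and the admissible $\chi$ form a convex set. Hence the isotopy class of $g_C$ for large $C$ depends, up to diffeomorphism, only on the equivalence class of $g$. If $\scal(g)>0$, then \eqref{scal} is positive for all $C\geq0$, so this class contains $g$.
\end{proof}

From now on let $k_1=\lfloor k/2\rfloor$, $k_2=\lceil k/2\rceil$, $u=4k_1-1$ and $v=4k_2-1$, so that $n=4k-1$. The assumptions $k\geq2$, $k\neq3$ mean that
\begin{align}\label{range}
1\leq k_1\leq k_2<2k_1.
\end{align}
Smooth maps $\alpha:S^u\to SO(v)\subset SO(v+1)$ and $\beta:S^v\to SO(u)\subset SO(u+1)$ define diffeomorphisms of $Y=S^u\times S^v$:
\begin{align*}
\varphi(x,y)=(x,\alpha(x)y),\qquad\psi(x,y)=(\beta(y)x,y).
\end{align*}
Consider the connection metrics
\begin{align}\label{conn}
a^2\sigma_u+b^2\left|dy+\mu\,\alpha^{-1}d\alpha\cdot y\right|^2,\qquad a,b>0,\quad0\leq\mu\leq1.
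\end{align}
For $\mu=0$ this is a product of round metrics, and for $\mu=1$ it is the pull-back of that product by $\varphi$. By O'Neill's formulas \cite[Chapter 9]{Be}, it has $Ric>0$ when $b/a$ is small, uniformly in $\mu$. Its scalar curvature is
\begin{align*}
\frac{u(u-1)}{a^2}+\frac{v(v-1)}{b^2}-\frac{b^2}{a^4}E_\mu,
\end{align*}
where $E_\mu\geq0$ and $E_0=E_1=0$. So the set $\Omega$ of parameters $(a,b,\mu)$ giving positive scalar curvature is preserved by decreasing $b/a$. In particular $\Omega$ is simply connected.

A \emph{$\varphi$-block} is a cylinder $[0,1]\times Y$ whose level metrics follow a path in $\Omega$, with $\mu=0$ near the bottom and $\mu=1$ near the top. Its top is identified with $Y$ by $\varphi$, so that both ends carry products of round metrics. There is a $\varphi$-block from $\gamma_0$ to $\gamma_0$ with Ricci positive levels: shrink $b$, increase $\mu$, and restore $b$. Blocks for $\varphi^{-1}$ are defined using $\alpha^{-1}$, and blocks for $\psi^{\pm1}$ by exchanging the two factors.

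Stack such Ricci positive blocks for $\psi,\varphi,\psi^{-1},\varphi^{-1}$, in this order. In the coordinates of the bottom level, we get a path in $\RR(Y)$ from $\gamma_0$ to $\omega^*\gamma_0$, where
\begin{align*}
\omega=\varphi^{-1}\psi^{-1}\varphi\psi.
\end{align*}
Suppose that there is an isotopy $\omega_s$ from $\omega$ to the identity. Appending $\omega_s^*\gamma_0$ and reparametrizing, we get a smooth loop $\gamma(\alpha,\beta)$ in $\RR(Y)$.

Let $\xi_\alpha\to S^{u+1}$ and $\xi_\beta\to S^{v+1}$ be the vector bundles of ranks $v+1$ and $u+1$ with clutching functions $\alpha$ and $\beta$. Let $W(\alpha,\beta)$ be the $4k$-manifold obtained by plumbing their disc bundles at one point.

\begin{lem}\label{lem-fill}
Let $\hat g$ be the metric of Proposition \ref{prop-loop} for the loop $\gamma(\alpha,\beta)$. Then $W(\alpha,\beta)$ has a metric of positive scalar curvature which is a product near the boundary, and whose boundary metric is isotopic to $\hat g$ through positive scalar curvature, up to a diffeomorphism.
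\end{lem}
\begin{proof}
The metric $\hat g$ is a tube metric. The diffeomorphism $(s,z)\mapsto(s,\omega_s(z))$ makes the level metrics on the last part of the loop constant up to scale. So $\hat g$ is equivalent to the stack of four blocks, closed by a doubly warped $D^{u+1}\times S^v$ at the bottom and a doubly warped $S^u\times D^{v+1}$ at the top.

The outer two blocks can be removed. Indeed, $\varphi^{-1}$ extends linearly over $S^u\times D^{v+1}$. So the union of the last block and the top piece is a copy of $S^u\times D^{v+1}$, whose level metrics have the form \eqref{conn} for $\alpha^{-1}$, with $\mu=1$ near the core. Such a metric is smooth at the core for every constant value of $\mu$. First increase $a$ until $b/a$ is small wherever $\mu\neq0$. Then replace $\mu(\tau)$ by $(1-s)\mu(\tau)$, $0\leq s\leq1$. This is a path of tube metrics, at the end of which this part is doubly warped.

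The first block is absorbed in the bottom piece in the same way, because $\psi$ extends over $D^{u+1}\times S^v$. Thus $\hat g$ is equivalent to a tube metric on
\begin{align}\label{two}
(D^{u+1}\times S^v)\cup(\varphi\text{-block})\cup(\psi^{-1}\text{-block})\cup(S^u\times D^{v+1}).
\end{align}
Its equivalence class does not depend on the choice of the warping functions or of the paths in the simply connected parameter sets.

We now realize \eqref{two} as the boundary of $W(\alpha,\beta)$. By a torpedo $D^r_\rho$ we mean a rotationally symmetric disc with scalar curvature at least $c\rho^{-2}$, which ends in a cylindrical collar of radius $\rho$. The collar can be taken as long as we wish, with the same $c>0$.

Give $S^{u+1}$ a rotationally symmetric metric of positive scalar curvature. It consists of a cap, a cylinder of radius $1$, a slowly tapering part, a long cylinder of radius $\rho$, and a torpedo $D^{u+1}_\rho$. On $\xi_\alpha$ take the connection $\mu(\tau)\alpha^{-1}d\alpha$, where $\mu$ goes from $0$ to $1$ along the cylinder of radius $1$. Give the disc bundle the connection metric with fiber $D^{v+1}_\rho$. The negative term in O'Neill's formula is $O(\rho^2)$. So for small $\rho$ the scalar curvature is positive, whatever the lengths of the cylinders of radius $\rho$. Over the torpedo in the base, the metric is the product $D^{u+1}_\rho\times D^{v+1}_\rho$.

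Do the same for $\xi_\beta$, with the same $\rho$ and the same two torpedoes, and identify the two copies of this product. The result is $W(\alpha,\beta)$ with a concave corner along $Y$. Near the corner it is the product of $(Y,\rho^2\gamma_0)$ with the flat region
\begin{align*}
\{(x_1,x_2)\in[-R,R]^2:\min(x_1,x_2)\leq0\},
\end{align*}
where $R$ is as large as we wish.

For $R=1$, smooth the corner of this planar region, and change its metric in a compact part so that it is a product near the boundary. Dilating by $R$ makes its Gauss curvature $O(R^{-2})$. So for large $R$ we get a metric of positive scalar curvature on $W(\alpha,\beta)$ which is a product near the boundary.

Read from top to bottom, a $\psi^{-1}$-block is a $\psi$-block. Hence the boundary metric is a tube metric of the form \eqref{two}. It has positive scalar curvature, and Lemma \ref{lem-tube} finishes the proof.
\end{proof}

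\begin{proof}[Proof of Theorem \ref{thm-3}]
The Pontryagin class $p_i$ is nonzero on $\pi_{4i}BSO(r)$ for $r\geq2i+1$. By \eqref{range} we have $v\geq2k_1+1$ and $u\geq2k_2+1$. So we can choose $\alpha,\beta$ with $p_{k_1}(\xi_\alpha)\neq0$ and $p_{k_2}(\xi_\beta)\neq0$.

We regard $SO(u)$ and $SO(v)$ as the stabilizers of the north poles, and take $\alpha$ and $\beta$ equal to the identity outside small round caps around these poles. Then $\varphi$ and $\psi$ preserve the latitudes of both $x$ and $y$. Hence $\omega$ is the identity outside the product of the two caps, and its class in $\pi_0\Diff^+(Y)$ comes from $\pi_0\Diff_\pt(D^{n-1})$.

The latter group is isomorphic to the group of homotopy $n$-spheres, and has a finite order $d$ \cite{Cerf,KM}. Its image in $\pi_0\Diff^+(Y)$ is central, by the disc theorem. Therefore the commutator of $\varphi^{dj}$ and $\psi$ is isotopic to $\omega^{dj}$, and so to the identity. The map $\varphi^{dj}$ corresponds to the pointwise power $\alpha^{dj}$, which represents $dj[\alpha]$. Thus the loop $\gamma(\alpha^{dj},\beta)$ is defined for every $j\geq1$.

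Let $\hat g_j$ be the corresponding metric of Proposition \ref{prop-loop}. Choose $g_j\in\RR(S^n)$ so close to $\hat g_j$ that part (3) of the proposition applies and that $g_j$ is isotopic to $\hat g_j$ in $\RS(S^n)$. After pulling $g_j$ back by a diffeomorphism, the metric of constant curvature in part (3) is a multiple of $g_0$. This proves (2).

For (1), put $W_j=W(\alpha^{dj},\beta)$ for $j\geq1$, and let $W_0$ be a torpedo $D^{4k}$ with boundary metric $g_0$. For $j\geq1$, the manifold $W_j$ has the homotopy type of $S^{4k_1}\vee S^{4k_2}$, and its two zero sections meet transversally in one point. Its signature is zero. Indeed, for $k_1\neq k_2$ it has no homology in the middle dimension. For $k_1=k_2$ its intersection form is hyperbolic, because both bundles have nowhere zero sections.

Let $P_i$ be the $i$-th power sum of the Pontryagin roots of the tangent bundle, a class of degree $4i$. Define
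\begin{align*}
\Pi=P_{k_1}P_{k_2}\quad\text{if }k_1\neq k_2,\qquad\Pi=\tfrac12P_{k_1}^2\quad\text{if }k_1=k_2.
\end{align*}
Since $\pt W_j$ is a sphere, the number $\Pi[W_j]$ is defined. On a sphere, $P_i$ is a nonzero multiple of $p_i$. So the description of the intersection pairing gives
\begin{align}\label{number}
|\Pi[W_j]|=j\,d\left|P_{k_1}(\xi_\alpha)[S^{4k_1}]\cdot P_{k_2}(\xi_\beta)[S^{4k_2}]\right|=j\,c_0,\qquad c_0>0.
\end{align}

Suppose that $\Psi^*g_i$ is isotopic to $g_j$ in $\RS(S^n)$. A slowly traversed isotopy gives a cylinder of positive scalar curvature with product ends. By Lemma \ref{lem-fill}, we can then glue $W_i$, a cylinder and $W_j$ to a closed manifold $N$ of positive scalar curvature. This manifold is $3$-connected, hence spin, so $\hat A(N)=0$ by the Lichnerowicz theorem \cite{Lic}. Also $\operatorname{sign}(N)=0$, by additivity of the signature.

Write $\log\frac{x/2}{\sinh(x/2)}=\sum_{l\geq1}c_lx^{2l}$, where $c_l=-B_{2l}/(2l\,(2l)!)\neq0$ and $B_{2l}$ are the Bernoulli numbers. Then
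\begin{align*}
\log\frac x{\tanh x}=\sum_{l\geq1}r_lc_lx^{2l},\qquad r_l=-4^l(4^l-2)<0.
\end{align*}
The $\hat A$-class and the $L$-class are $\exp(\sum c_lP_l)$ and $\exp(\sum r_lc_lP_l)$. The cohomology of $N$ lies in degrees $0,4k_1,4k_2,4k$. By \eqref{range}, the only monomials which contribute in degree $4k$ are therefore $P_k$ and $\Pi$. The signature theorem gives
\begin{align*}
0=\operatorname{sign}(N)-r_k\hat A(N)=(r_{k_1}r_{k_2}-r_k)\,c_{k_1}c_{k_2}\,\Pi[N].
\end{align*}
As $r_{k_1}r_{k_2}-r_k>0$, we get $\Pi[N]=0$. On the other hand $\Pi[N]=\pm ic_0\pm jc_0$ by \eqref{number}. Hence $i=j$, which proves (1).
\end{proof}

\end{document}
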